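\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}{Problem}

\newcommand{\cp}{\operatorname{cp}}
\newcommand{\tr}[1]{\left\langle #1\right\rangle}

\title{On the clique partition numbers of a graph and its complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a graph on $n$ vertices and its complement can together be
partitioned into at most $(3/10+o(1))n^2$ cliques. This removes more than half
of the remaining gap in a forty year old problem of de Caen, Erd\H os, Pullman
and Wormald. The exact constant remains open.
\end{abstract}

\section{Introduction}

The clique partition number $\cp(G)$ is the least number of cliques that cover
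every edge of the graph $G$ exactly once. Erd\H os, Goodman and P\'osa
\cite{egp} proved that $\cp(G)\le\lfloor n^2/4\rfloor$ if $G$ has $n$ vertices.
Equality holds for the balanced complete bipartite graph, but its complement
needs only two cliques. In 1986 de Caen, Erd\H os, Pullman and Wormald
\cite{depw} asked how large $\cp(G)$ and $\cp(\overline G)$ can be at the same
time. The analogous question for coverings was answered by Pyber \cite{pyber}.
For partitions, put
\[
\sigma=\lim_{n\to\infty}\max_{|V(G)|=n}\frac{\cp(G)+\cp(\overline G)}{n^2},
\qquad
\pi=\lim_{n\to\infty}\max_{|V(G)|=n}\frac{\cp(G)\cp(\overline G)}{n^4}.
\]
Both limits exist \cite{ruw,davoodi}, and clearly $\pi\le\sigma^2/4$.

\begin{prob}\label{prob:main}
Determine $\sigma$ and $\pi$.
\end{prob}

The original bounds were $7/25\le\sigma\le 13/30$ and
$39/2000\le\pi\le169/3600$. Bujt\'as, Davoodi, Gy\H ori and Tuza \cite{bdgt}
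showed that $\sigma\le811/2352$. Gruslys and Letzter \cite{gl} proved the
conjecture of Erd\H os that $G$ and $\overline G$ together contain
$n^2/12-o(n^2)$ edge-disjoint triangles, and this gives $\sigma\le1/3$.
Rohatgi, Urschel and Wellens \cite{ruw} obtained $23/82\le\sigma\le0.3186$.
The best bounds so far are the recent ones of Davoodi \cite{davoodi}:
\[
\frac27\le\sigma<0.31478,\qquad \frac1{49}\le\pi<0.02477162.
\]
Both \cite{ruw} and \cite{davoodi} work with fractional partitions, and the
latter studies the edge weights of the dual linear program. We use the same
framework. The new ingredient is a sharp inequality for these weights, which
gives the following.

\begin{thm}\label{thm:main}
Every graph $G$ on $n$ vertices satisfies
\[
\cp(G)+\cp(\overline G)\le\Big(\frac3{10}+o(1)\Big)n^2,
\]
even if only cliques with at most four vertices are allowed. Consequently
$\sigma\le 3/10$ and $\pi\le9/400$.
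\end{thm}

This falls short of a full solution of Problem \ref{prob:main}. It leaves
$0.2857<\sigma\le0.3$ and $0.0204<\pi\le0.0225$, and each of these intervals is
less than half as long as the previous one. The inequality behind Theorem
\ref{thm:main} also implies the theorem of Gruslys and Letzter quoted above,
without the computer search used in \cite{gl}. We discuss this, and the source
of the remaining gap, in Section \ref{sec:remarks}.

\section{Proof of Theorem \ref{thm:main}}

Colour the edges of $G$ red and those of $\overline G$ blue. This is a
colouring of $K_n$, whose vertex set we call $V$ and whose edge set we call
$E$. Compared with a partition into single edges, a triangle saves two cliques
and a $K_4$ saves five.

\begin{defi}
The {\bf saving} $s(H)$ of a graph $H$ is the maximum of $2t_3+5t_4$ over all
edge-disjoint families of $t_3$ triangles and $t_4$ copies of $K_4$ in $H$.

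The {\bf fractional saving} $s^*(H)$ is the same maximum when triangles and
copies of $K_4$ may be taken with nonnegative real multiplicities, the total
multiplicity on each edge being at most $1$.
\end{defi}

Thus $H$ has a partition into $e(H)-s(H)$ cliques with at most four vertices.
We need one result from the literature, a weighted form of the theorems of
Haxell and R\"odl \cite{hr} and Yuster \cite{yuster} on integer and fractional
packings. It is the case $r=4$ of \cite[Theorem 16]{ruw}; see also
\cite[Theorem 2.1]{davoodi}.

\begin{lem}[\cite{ruw}]\label{lem:frac}
There is a function $\eta(n)\to0$ such that $s(H)\ge s^*(H)-\eta(n)n^2$ for
every graph $H$ on $n$ vertices.
\end{lem}

By linear programming duality, $s^*(H)$ is the least total weight of a
nonnegative weighting of the edges of $H$ in which every triangle has weight at
least $2$ and every $K_4$ has weight at least $5$. Slightly weaker conditions
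will be enough.

\begin{defi}
A weighting $z\colon E\to[0,\infty)$ is {\bf admissible} if every monochromatic
triangle has total weight at least $2$ and every monochromatic $K_4$ has total
weight at least $24/5$.
\end{defi}

\begin{thm}\label{thm:weights}
For every red-blue colouring of $K_n$ and every admissible weighting $z$,
\[
\sum_{e\in E}\min(z_e,2)\ge\frac{n^2}5-n.
\]
\end{thm}

Optimal dual weightings of $G$ and of $\overline G$ together form an admissible
weighting, so Theorem \ref{thm:weights} gives
$s^*(G)+s^*(\overline G)\ge n^2/5-n$. By Lemma \ref{lem:frac},
\[
\cp(G)+\cp(\overline G)\le\binom n2-s(G)-s(\overline G)
\le\frac{3n^2}{10}+\frac n2+2\eta(n)n^2,
\]
and only cliques with at most four vertices are used. The bound on $\pi$
follows from $\pi\le\sigma^2/4$. This proves Theorem \ref{thm:main}.

\bigskip

The proof of Theorem \ref{thm:weights} rests on two lemmas. In both of them a
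sum over $x,y$ runs over ordered pairs, including those with $x=y$.

The first is a weighted version of Mantel's theorem. It is essentially the dual
form of a theorem of Balogh, He, Krueger, Nguyen and Wigal \cite{bhknw} on
fractional decompositions in which $K_i$ costs $i-1$. We give a short direct
proof, starting with the symmetrization of Motzkin and Straus \cite{ms}.

\begin{lem}\label{lem:mantel}
Let $N$ be a finite set and let $u\colon N\times N\to[0,1]$ be symmetric with
zero diagonal. Let $\Gamma$ be the graph of the pairs with $u(x,y)>0$. Suppose
that the sum of $u$ over the edges of any triangle of $\Gamma$ is at most $2$,
and over the edges of any $K_4$ of $\Gamma$ is at most $3$. Then for every
$g\colon N\to[0,\infty)$,
\[
\sum_{x,y\in N}u(x,y)g_xg_y\le\frac12\Big(\sum_{x\in N}g_x\Big)^2.
\]
\end{lem}

\begin{proof}
We may assume that $N$ is nonempty. Let $M$ be the maximum of the left side
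subject to $g\ge0$ and $\sum_x g_x=1$; we must show that $M\le1/2$. Choose a
maximizer $g$ whose support $U$ is as small as possible. By Lagrange
multipliers,
\begin{equation}\label{eq:lagrange}
\sum_{y\in U}u(x,y)g_y=M\qquad\text{for every }x\in U.
\end{equation}
If $u(x,y)=0$ for two distinct $x,y\in U$, then by \eqref{eq:lagrange} we can
move all the weight of $x$ to $y$ without changing the value, which makes the
support smaller. Hence $U$ is a clique of $\Gamma$.

If $u\le1/2$ throughout $U$, then $M\le1/2$. So let $a,b\in U$ satisfy
$m:=u(a,b)>1/2$, and for $y\in U$ put $h_y=u(a,y)+u(b,y)$. By
\eqref{eq:lagrange} we have $2M=\sum_y h_yg_y$, so we are done unless $h_c>1$
for some $c\in U$. Fix such a vertex $c$. It differs from $a$ and $b$, since
$h_a=h_b=m\le1$.

Put $t=2(1-m)$, so that $0\le t<1$. We claim that
\begin{equation}\label{eq:cert}
h_y+t\,u(c,y)\le2-m\qquad\text{for every }y\in U.
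\end{equation}
For $y\in\{a,b\}$ the left side is at most $m+t=2-m$. For every other $y$, the
triangle $aby$ gives $h_y\le2-m$, and this settles the case $y=c$. If
$y\notin\{a,b,c\}$, then the $K_4$ on $a,b,c,y$ also gives
\[
h_y+u(c,y)\le3-m-h_c<2-m.
\]
The left side of \eqref{eq:cert} is a convex combination of $h_y$ and
$h_y+u(c,y)$, so the claim follows.

Multiply \eqref{eq:cert} by $g_y$ and sum over $y\in U$. By
\eqref{eq:lagrange} we get $(2+t)M\le2-m$. As $2+t=2(2-m)$, this means that
$M\le1/2$.
\end{proof}

The second lemma turns an inequality that holds in every neighbourhood of a
graph into a bound on its number of edges. The graph need not be regular.

\begin{lem}\label{lem:transfer}
Let $L$ be a graph on $V$ and let $\chi\colon V\times V\to[0,\infty)$ be
symmetric. Suppose that for every $v\in V$ and every
$g\colon N_L(v)\to[0,\infty)$,
\begin{equation}\label{eq:local}
\sum_{x,y\in N_L(v)}\chi(x,y)g_xg_y\ge\Big(\sum_{x\in N_L(v)}g_x\Big)^2.
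\end{equation}
Then $2e(L)\le\sum_{x,y\in V}\chi(x,y)$.
\end{lem}

\begin{proof}
As $\chi\ge0$, we may delete the isolated vertices of $L$. Let $d_x$ be the
degree of $x$, take $g_x=d_x^{-1/2}$, and put $S_v=\sum_{x\in N_L(v)}g_x$. Two
vertices $x,y$, equal or not, have at most $\min(d_x,d_y)\le\sqrt{d_xd_y}$
common neighbours. Summing \eqref{eq:local} over $v$ therefore gives
\[
\sum_vS_v^2\le\sum_{x,y}\chi(x,y)\,
\frac{|N_L(x)\cap N_L(y)|}{\sqrt{d_xd_y}}\le\sum_{x,y}\chi(x,y).
\]
On the other hand,
\[
\sum_vS_v\sqrt{d_v}
=\sum_{vx\in E(L)}\bigg(\sqrt{\frac{d_v}{d_x}}+\sqrt{\frac{d_x}{d_v}}\bigg)
\ge2e(L).
\]
Since $S_v^2\ge2S_v\sqrt{d_v}-d_v$, we obtain
$\sum_vS_v^2\ge4e(L)-2e(L)=2e(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
The plan is to imitate the classical proof of $R(3,3)\le6$ \cite{gg}. There a
vertex has at most two red and at most two blue neighbours, which gives the
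bound $1+2+2=5$ on the number of vertices. Here we fix a threshold and call the
edges below it light. Inside a light red neighbourhood all red edges have large
weight, and the blue edges are controlled by Lemma \ref{lem:mantel}. Lemma
\ref{lem:transfer} then bounds the number of light red edges, and the same is
done for blue. At the end we average over the threshold.

For a real number $a$ write $\tr a=\min(1,\max(0,a))$, and put
\[
\varphi(e)=\tr{\frac{5z_e-2}4}\qquad(e\in E).
\]
Fix $\theta\in(0,2/5)$. Call an edge $e$ {\bf light} if $z_e<\theta$ and
{\bf heavy} if $z_e>2-2\theta$.

\medskip
{\bf Light red edges.} Let $L$ be the graph of the light red edges, and define
\[
\chi(x,y)=
\begin{cases}
2&\text{if $x=y$, or $xy$ is red and heavy,}\\
0&\text{if $xy$ is red and not heavy,}\\
2\varphi(xy)&\text{if $xy$ is blue.}
\end{cases}
\]
We check \eqref{eq:local}. Fix $v$, let $N=N_L(v)$, and put $u=1-\chi/2$ on
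$N\times N$. Then $u$ is symmetric, takes values in $[0,1]$ and has zero
diagonal.

If $x,y\in N$ are joined by a red edge, then $vxy$ is a red triangle, so
$z_{xy}\ge2-z_{vx}-z_{vy}>2-2\theta$. Thus $xy$ is heavy and $u(x,y)=0$. It
follows that every pair with $u(x,y)>0$ is a blue edge with $\varphi(xy)<1$.
For such an edge $\varphi(xy)\ge(5z_{xy}-2)/4$, and so
\[
u(x,y)\le\frac{6-5z_{xy}}4.
\]
As $z$ is admissible, the sum of $u$ over a triangle formed by such pairs is at
most $(18-10)/4=2$, and over a $K_4$ formed by such pairs it is at most
$(36-24)/4=3$. Hence Lemma \ref{lem:mantel} applies, and for every $g\ge0$ on
$N$,
\[
\sum_{x,y\in N}\chi(x,y)g_xg_y
=2\Big(\sum_{x\in N}g_x\Big)^2-2\sum_{x,y\in N}u(x,y)g_xg_y
\ge\Big(\sum_{x\in N}g_x\Big)^2.
\]
This is \eqref{eq:local}. In the sum $\sum_{x,y}\chi(x,y)$ the diagonal
contributes $2n$ and each edge is counted twice. So Lemma \ref{lem:transfer}
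gives
\begin{equation}\label{eq:red}
\#\{\text{light red edges}\}\le
n+2\,\#\{\text{heavy red edges}\}+2\sum_{e\text{ blue}}\varphi(e).
\end{equation}

\medskip
{\bf Both colours.} Inequality \eqref{eq:red} also holds with the colours
exchanged. Add the two inequalities, and then add the number of edges that are
not light to both sides. We get
\begin{equation}\label{eq:both}
\binom n2-2n\le
\#\{e:z_e\ge\theta\}+2\sum_{e\in E}\varphi(e)+2\,\#\{e:z_e>2-2\theta\}.
\end{equation}

\medskip
{\bf Averaging.} Choose $\theta$ uniformly at random from $(0,2/5)$. For any
number $w\ge0$,
\[
\Pr(w\ge\theta)=\tr{\frac{5w}2},\qquad
\Pr(w>2-2\theta)=\tr{\frac{5w-6}4}.
\]
So the expected contribution of an edge of weight $w$ to the right side of
\eqref{eq:both} is
\[
\tr{\frac{5w}2}+2\tr{\frac{5w-2}4}+2\tr{\frac{5w-6}4}.
\]
The three terms vanish at $w=0$. They increase with slope $5/2$ on the
intervals $[0,2/5]$, $[2/5,6/5]$ and $[6/5,2]$ respectively, and they are
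constant elsewhere. Their sum is therefore $\frac52\min(w,2)$. Taking
expectations in \eqref{eq:both} yields
\[
\frac{n(n-5)}2\le\frac52\sum_{e\in E}\min(z_e,2),
\]
which is the assertion of the theorem.
\end{proof}

\section{Remarks}\label{sec:remarks}

Theorem \ref{thm:weights} is sharp. A {\bf pentagon colouring} has five parts
arranged in a cycle. The edges between consecutive parts are red, those between
the other pairs of parts are blue, and the edges inside the parts are coloured
arbitrarily.

\begin{claim}\label{claim:sharp}
If $5$ divides $n$, then equality is attained in Theorem \ref{thm:weights}.
Moreover, for even $n$ some colouring has an admissible weighting of total
weight $n^2/5-2n/5$.
\end{claim}

\begin{proof}
Take a pentagon colouring with equal parts. Put $z=3$ inside the parts and
$z=0$ between them. A monochromatic clique meets at most two parts, so a
monochromatic triangle has at least one edge inside a part and a monochromatic
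$K_4$ has at least two. Hence $z$ is admissible, and
$\sum_e\min(z_e,2)=10\binom{n/5}2=n^2/5-n$.

For the second statement, take two disjoint red cliques of order $n/2$ joined
by blue edges. Put $z=4/5$ on the red edges and $z=0$ on the blue ones.
\end{proof}

The first example shows what the proof ignores, namely the part of the weights
above $2$. Suppose that each part of a pentagon colouring is monochromatic.
Some three parts have the same colour, and two of these are joined in that
colour. They span monochromatic copies of $K_4$ with only two edges inside the
parts, so weight $2$ inside the parts and $0$ between them is not admissible.
In our notation, the construction of Davoodi \cite{davoodi} has weight $2$
inside four parts of order $3n/14$ and weight $3$ inside one part of order
$n/7$. Its total weight is about $3n^2/14$, which gives $\sigma\ge2/7$. We
expect that $\sigma=2/7$, and hence $\pi=1/49$, but we have not been able to
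prove this.

Such a proof would also have to use larger cliques. If only cliques with at
most four vertices are allowed, then the balanced complete bipartite graph and
its complement together need at least $n^2/4+n^2/24-O(n)$ of them. For this
restricted problem the constant therefore lies between $7/24>0.2916$ and
$3/10$.

Finally, the constant $24/5$ is small enough for Theorem \ref{thm:weights} to
contain the asymptotic result of Gruslys and Letzter.

\begin{claim}[\cite{gl}]
Every red-blue colouring of $K_n$ contains $n^2/12-o(n^2)$ edge-disjoint
monochromatic triangles.
\end{claim}

\begin{proof}
Let $w\ge0$ be an edge weighting in which every monochromatic triangle has
weight at least $1$. A monochromatic $K_4$ contains four triangles, and each of
its edges lies in two of them, so its weight is at least $2$. Thus
$\frac{12}5w$ is admissible, and Theorem \ref{thm:weights} gives
$\sum_ew_e\ge n^2/12-5n/12$. By duality, the fractional triangle packing
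numbers of the two colours add up to at least this much. By the theorem of
Haxell and R\"odl \cite{hr}, the integer and fractional triangle packing
numbers of an $n$-vertex graph differ by $o(n^2)$, and the claim follows.
\end{proof}

\end{document}
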